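\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Skew}{\operatorname{Skew-Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{A Short Proof of Cariello's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an $n$-dimensional vector space over a field in which $2\neq 0$, and let $V\subset W\otimes W$ be a flip-invariant subspace spanned by tensors of rank 1. Write $s$ and $m$ for the dimensions of the symmetric and skew-symmetric parts of $V$. Cariello proved that $s\geq\max\{\frac{2m}{n},\frac n2\}$ when $W$ is as small as possible. We give a short proof of this theorem, including its cases of equality and its sharpness. One matrix identity shows that $m\leq \frac{s(s+1)}{2}$, and this stronger bound replaces all the inductions of the original proof.

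The theorem restricts the ranks of the symmetric and skew-symmetric parts of a separable matrix. By a separate argument, we show that matrices that are positive under partial transposition (PPT) obey the same restriction. Hence the gap in which Cariello proposed to look for PPT entanglement is empty.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $\K$ in which $2\neq 0$ and a $\K$-vector space $W$ of finite dimension $n$. A subspace $V\subset W\otimes W$ that is invariant under the flip $F(a\otimes b)=b\otimes a$ splits into a symmetric part and a skew-symmetric part. Denote their dimensions by $s$ and $m$. In general these numbers are unrelated, but in \cite{gap} Cariello raised the following problem:
\begin{quote}
If $V$ is spanned by tensors of rank 1, what does the value of $m$ force on $s$?
\end{quote}

The motivation comes from Quantum Information Theory. The range of a separable matrix $\rho\in M_k\otimes M_k$ is spanned by tensors of rank 1 (\cite{pawel}), so any answer applies to the range of $\rho+F\rho F$ and gives a test for entanglement.

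The main theorem of \cite{gap} says that $s\geq \frac{2m}{n}$, and that
\[
s\geq\max\Big\{\frac{2m}{n},\frac n2\Big\}
\]
if no proper subspace $U$ of $W$ satisfies $V\subset U\otimes U$. It also gives the consequences of equality in each bound (\cite[Theorems 1.5 and 1.7]{gap}). The bound $s\geq\frac n2$ is easy. The bound $s\geq \frac{2m}{n}$ is obtained there from three inductions on $n$ and a long case analysis, and we are not aware of any other proof. In a later paper (\cite{ineq}), Cariello combined the two bounds to get $m\leq s^2$ for separable matrices.

Here we go in the opposite direction and begin with a bound that does not involve $n$. For a suitable matrix $\Omega$, the quadratic map $X\mapsto X\Omega X$ sends $ab^t+ba^t$ to $ab^t-ba^t$ for enough pairs $a,b$ to span the skew-symmetric part of $V$. A quadratic map in $s$ variables has only $\frac{s(s+1)}2$ coefficients, so
\[
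m\leq \frac{s(s+1)}{2}
\]
(lemma \ref{key}). Comparing this with the trivial bound $m\leq\frac{n(n-1)}{2}$ gives $s\geq\frac{2m}{n}$ together with its case of equality (theorem \ref{main}).

Bounding a number of objects by the dimension of a space of quadratic expressions is an old device, familiar from Gerzon's bound for equiangular lines (\cite{lemmens}). Our treatment of the easy bound $s\geq\frac n2$ and of its case of equality follows \cite{gap}.

Cariello also asked whether his inequality holds for matrices that are positive under partial transposition (PPT). He proved this when the marginal rank of $\rho+F\rho F$ is at most 3, and for one further family (\cite[Corollary 3.6 and Theorem 4.4]{gap}). We show that it always holds (theorem \ref{ppt}).

The text has three sections. Section 1 contains the complete proof of Cariello's theorem and an example showing that it is sharp. It uses only elementary linear algebra and quotes no result. Section 2 restates the theorem for separable matrices. Section 3 deals with PPT matrices, and is not needed for the other two.

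\section{Main Results}

We first fix the notation.

\begin{definition}\label{notation}
Choose a basis $e_1,\ldots,e_n$ of $W$ and identify $a\otimes b$ with the $n\times n$ matrix $ab^t$. The flip $F$ becomes transposition, and tensor rank becomes matrix rank.
\begin{enumerate}
\item For $a,b\in W$, put $a\vee b=ab^t+ba^t$ and $a\wedge b=ab^t-ba^t$.
\item For a subspace $V\subset W\otimes W$, put $\Sym(V)=\{X\in V\mid X^t=X\}$ and $\Skew(V)=\{X\in V\mid X^t=-X\}$. Their dimensions are $s$ and $m$, respectively.
\item Call $V$ admissible if $V\neq\{0\}$, $F(V)\subset V$ and $V$ is spanned by tensors of rank 1.
\end{enumerate}
\end{definition}

If $V$ is admissible, the maps $X\mapsto X\pm X^t$ send $V$ onto $\Sym(V)$ and $\Skew(V)$. So these two spaces are spanned by the tensors $a\vee b$ and $a\wedge b$, respectively, with $a\otimes b\in V$.

\begin{lemma}\label{key}
If $V$ is admissible then $m\leq\frac{s(s+1)}{2}$.
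\end{lemma}

\begin{proof}
Choose $a_1\otimes b_1,\ldots,a_m\otimes b_m\in V$ such that the tensors $a_i\wedge b_i$ form a basis of $\Skew(V)$. By linear independence, some linear functional $f$ on $W\otimes W$ takes the value 1 at each of them. Define the matrix $\Omega$ by $x^t\Omega y=f(y\wedge x)$. Then
\[
a_i^t\Omega a_i=b_i^t\Omega b_i=0,\qquad b_i^t\Omega a_i=1,\qquad a_i^t\Omega b_i=-1,
\]
and therefore
\[
(a_ib_i^t+b_ia_i^t)\,\Omega\,(a_ib_i^t+b_ia_i^t)=a_ib_i^t-b_ia_i^t .
\]
So each $a_i\wedge b_i$ equals $X\Omega X$ for some $X\in\Sym(V)$.

Let $X_1,\ldots,X_s$ be a basis of $\Sym(V)$. For every $X\in \Sym(V)$, the product $X\Omega X$ is a linear combination of the $\frac{s(s+1)}{2}$ matrices
\[
X_j\Omega X_j\quad(1\leq j\leq s),\qquad X_j\Omega X_l+X_l\Omega X_j\quad(1\leq j<l\leq s).
\]
Hence their span contains $\Skew(V)$.
\end{proof}

\begin{theorem}\label{main}
If $V$ is admissible then $s\geq\frac{2m}{n}$. Equality holds if and only if $s=n-1$ and $\Skew(V)=\Skew(W\otimes W)$.
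\end{theorem}

\begin{proof}
Since $V\neq\{0\}$, lemma \ref{key} gives $s\geq1$. If $s<n-1$ then $2m\leq s(s+1)<sn$, by the same lemma. If $s\geq n-1$ then
\[
2m\leq 2\dim\Skew(W\otimes W)=(n-1)n\leq sn,
\]
with equality exactly in the stated case.
\end{proof}

\begin{theorem}\label{sharp}
For every $n\geq 2$ there is an admissible $V$ with $s=\frac{2m}{n}$, which is not contained in $U\otimes U$ for any proper subspace $U$ of $W$.
\end{theorem}

\begin{proof}
Let $V$ be spanned by the tensors $(e_i+e_j)\otimes(e_i-e_j)$, $i<j$, and their flips. The vectors $e_i\pm e_j$ span $W$, and
\[
(e_i+e_j)\vee(e_i-e_j)=2(e_ie_i^t-e_je_j^t),\qquad (e_i+e_j)\wedge(e_i-e_j)=-2\,e_i\wedge e_j .
\]
So $\Sym(V)$ consists of the diagonal matrices of trace zero, and $\Skew(V)$ of all skew-symmetric matrices. Thus $s=n-1$ and $m=\frac{n(n-1)}{2}$.
\end{proof}

Sharpness was first proved in \cite[Theorem 1.6]{gap}, by induction. Over $\C$, the space above is the range of a PPT matrix that appears in \cite[Remark 4.5]{gap}.

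We now obtain Cariello's theorem in its full form.

\begin{theorem}\label{full}
Let $V$ be admissible and let $W$ be the smallest space with $V\subset W\otimes W$; equivalently, $W=\spn\{a\mid 0\neq a\otimes b\in V\}$. Then $s\geq\max\{\frac{2m}{n},\frac n2\}$. In addition,
\begin{itemize}
\item[a)] if $s=\frac n2$ then $m=s$;
\item[b)] if $s=\frac{2m}{n}$ then $s=n-1$ and $\Skew(V)=\Skew(W\otimes W)$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{main} gives $s\geq\frac{2m}{n}$ and item b).

For nonzero $a,b$, the column space of $a\vee b$ is $\spn\{a,b\}$. This is clear if $a,b$ are independent, and $a\vee\lambda a=2\lambda aa^t$ covers the other case. Choose $c_j\otimes d_j\in V$ such that $c_1\vee d_1,\ldots,c_s\vee d_s$ is a basis of $\Sym(V)$. Whenever $0\neq a\otimes b\in V$, we can write
\begin{equation}\label{expand}
a\vee b=\sum_{j=1}^s\lambda_j\, c_j\vee d_j,
\end{equation}
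so $a\in\spn\{c_1,d_1,\ldots,c_s,d_s\}$. Hence these $2s$ vectors span $W$, and $n\leq 2s$.

If $n=2s$ they form a basis of $W$, and the rank of the right side of \eqref{expand} is twice the number of nonzero $\lambda_j$. The left side has rank 1 or 2, so exactly one $\lambda_j$ is nonzero. For this $j$ we have $\spn\{a,b\}=\spn\{c_j,d_j\}$, so $a\wedge b$ is a multiple of $c_j\wedge d_j$. Thus the $s$ independent tensors $c_j\wedge d_j$ span $\Skew(V)$, which proves item a).
\end{proof}

\section{Applications to Quantum Information Theory}

This section translates theorem \ref{full} into a statement about ranks, as in \cite[Section 2]{gap}. We write $M_k$ for the complex $k\times k$ matrices, let $M_k\otimes M_k$ act on $\C^k\otimes\C^k$, and write $\Im(\rho)$ for the range of $\rho$.

\begin{definition}\label{states}
Let $\rho=\sum_iA_i\otimes B_i\in M_k\otimes M_k$ be nonzero and positive semidefinite.
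\begin{enumerate}
\item Put $\rho^A=\sum_i\operatorname{tr}(B_i)A_i$ and $\rho^{t_2}=\sum_iA_i\otimes B_i^t$.
\item We call $\rho$ separable if all $A_i,B_i$ can be chosen positive semidefinite, and PPT if $\rho^{t_2}$ is positive semidefinite.
\item Put $\rho_\pm=(Id\pm F)\rho(Id\pm F)$ and $\sigma=\rho_++\rho_-=2(\rho+F\rho F)$.
\item Put $s=\rank\rho_+$, $m=\rank\rho_-$ and $r=\rank\sigma^A$. The number $r$ is the marginal rank of $\rho+F\rho F$.
\end{enumerate}
\end{definition}

\begin{remark}\label{dictionary}
The space $V=\Im(\sigma)=\Im(\rho)+F\Im(\rho)$ is flip-invariant, with $\Sym(V)=\Im(\rho_+)$ and $\Skew(V)=\Im(\rho_-)$. So $s$ and $m$ keep their earlier meaning. Write $\sigma=\sum_iv_iv_i^*$, and let $Y_i\in M_k$ be the matrix identified with $v_i$. Then $\sigma^A=\sum_iY_iY_i^*$, so $\Im(\sigma^A)$ is the sum of the column spaces of the elements of $V$. As $V$ is closed under transposition, $\Im(\sigma^A)$ is the smallest $W$ with $V\subset W\otimes W$. In particular, $m\leq\frac{r(r-1)}{2}$.
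\end{remark}

\begin{corollary}\label{separable}
If $\Im(\rho)$ is spanned by tensors of rank 1, in particular if $\rho$ is separable, then $m\leq\frac{s(s+1)}{2}$ and $s\geq\max\{\frac{2m}{r},\frac r2\}$.
\end{corollary}

\begin{proof}
The space $V$ of remark \ref{dictionary} is admissible. Apply lemma \ref{key} and theorem \ref{full} with $n=r$.
\end{proof}

For $k\geq2$, summing $vv^*$ over the generators $v$ in theorem \ref{sharp} gives a separable matrix with $r=k$ and $s=k-1=\frac{2m}{r}$. So the corollary is sharp.

\section{No Gap for PPT Entanglement}

By corollary \ref{separable}, a PPT matrix with $s<\frac{2m}{r}$ would be entangled. Whether such a matrix exists is left open in \cite{gap}. In this section we show that it does not. We use two known facts.

\begin{itemize}
\item[(A)] A nonempty subset of $\C^k$ defined by the vanishing of $s$ polynomials contains a nonempty complex manifold of dimension at least $k-s$, namely the smooth part of any of its irreducible components (\cite[Chapters 1 and 3]{mumford}).
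\item[(B)] Every PPT matrix $\tau$ satisfies $\rank\tau^A\leq\rank\tau$ (\cite[Theorem 1]{smolin}).
\end{itemize}

The next proof passes from product vectors in $\ker\sigma$ to product vectors in $\ker\sigma^{t_2}$, which is a standard step (see \cite{kraus}). It then differentiates along holomorphic curves, as in the classical computation of a Levi form.

\begin{lemma}\label{tangent}
If $\rho$ is PPT, there is a subspace $L\subset\C^k$ of codimension at most $s$ such that $z^*\rho_+z=z^*\rho_-z$ for all $z\in L\otimes\C^k$.
\end{lemma}

\begin{proof}
Since $(F\rho F)^{t_2}=F(\rho^{t_2})^tF$, the matrix $\sigma$ is PPT. Checking on products $A\otimes B$, we see that
\begin{equation}\label{pt}
(p\otimes\overline q)^*\,\sigma^{t_2}\,(u\otimes\overline v)=(p\otimes v)^*\,\sigma\,(u\otimes q)\qquad(p,q,u,v\in\C^k).
\end{equation}

The set $Z=\{x\in\C^k\mid\rho_+(x\otimes x)=0\}$ contains $0$ and is defined by $s$ quadratic equations. If $x\in Z$ then $\sigma(x\otimes x)=0$, because $\rho_-$ kills symmetric tensors. By \eqref{pt}, $(x\otimes\overline x)^*\sigma^{t_2}(x\otimes\overline x)=0$. Since $\sigma^{t_2}$ is positive semidefinite,
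\begin{equation}\label{kernel}
\sigma^{t_2}(x\otimes\overline x)=0 .
\end{equation}

Let $L$ be a tangent space of the manifold in $Z$ given by (A). Each $x\in L$ equals $\varphi'(0)$ for a holomorphic map $\varphi$ from a disc into $Z$. Applying $\partial^2/\partial\zeta\,\partial\overline\zeta$ at $\zeta=0$ to $\sigma^{t_2}(\varphi(\zeta)\otimes\overline{\varphi(\zeta)})=0$ shows that \eqref{kernel} holds for all $x\in L$. By polarization, $\sigma^{t_2}(x\otimes\overline{x'})=0$ for all $x,x'\in L$. Hence, by \eqref{pt}, for all $y,y'\in\C^k$,
\[
0=(y'\otimes x')^*\sigma(x\otimes y)=(x'\otimes y')^*F\sigma(x\otimes y).
\]
As $F\sigma=\rho_+-\rho_-$, the lemma follows.
\end{proof}

\begin{theorem}\label{ppt}
If $\rho$ is PPT then $m\leq\frac{s(s+1)}{2}$ and $s\geq\max\{\frac{2m}{r},\frac r2\}$.
\end{theorem}

\begin{proof}
Take $L$ from lemma \ref{tangent} and put $E=L\otimes\C^k$. The subspace $E\cap\ker\rho_+$ has codimension at most $s$ in $E$. By the lemma and the positivity of $\rho_-$, it lies in $\ker\rho_-$, and so in $\ker\sigma$. Thus
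\[
\dim\rho_-(E)\leq s\qquad\text{and}\qquad\dim\sigma(E)\leq s.
\]

We have $\C^k\otimes\C^k=E+F(E)+L^\perp\otimes L^\perp$ and $\rho_-F=-\rho_-$. So $\rho_-$ maps $E$ and $F(E)$ onto the same space, and it kills the symmetric part of $L^\perp\otimes L^\perp$. Since $\dim L^\perp\leq s$,
\[
m\leq s+\frac{s(s-1)}{2}=\frac{s(s+1)}{2}.
\]
Together with $m\leq\frac{r(r-1)}{2}$ (remark \ref{dictionary}), this gives $2m\leq sr$, as in theorem \ref{main}.

Let $P$ be the orthogonal projection onto $L$. The matrix $\tau=(P\otimes Id)\sigma(P\otimes Id)$ is PPT, and $\rank\tau\leq\dim\sigma(E)\leq s$. Its marginal $\tau^A=P\sigma^AP$ has range $P\,\Im(\sigma^A)$, whose dimension is at least $r-s$. By (B), $r-s\leq s$.
\end{proof}

\begin{remark}
For $s=1$ the theorem gives $r\leq2$. A PPT matrix with $s=1$ is therefore supported on a copy of $\C^2\otimes\C^2$, where PPT matrices are separable (\cite{horodecki}). This recovers \cite[Theorem 3.5]{gap} without Perron--Frobenius theory.
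\end{remark}

\end{document}
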